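\documentclass[10pt]{amsart}
\usepackage{geometry,amssymb,amsmath,bm}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\bz}{\bm z}
\newcommand{\be}{\bm e}
\newcommand{\bc}{\bm c}
\newcommand{\bt}{\bm t}
\newcommand{\bn}{\bm n}
\newcommand{\bbn}{\bar{\bm n}}
\newcommand{\bff}{\bm f}
\newcommand{\bnu}{\bm\nu}
\newcommand{\bell}{\bm\ell}
\newcommand{\bV}{\bm V}
\newcommand{\bW}{\bm W}
\newcommand{\bS}{\bm S}
\newcommand{\bH}{\bm H}
\newcommand{\bbR}{\mathbb R}
\newcommand{\pol}{\mathbb P}
\newcommand{\calN}{\mathcal N}
\newcommand{\calE}{\mathcal E}
\newcommand{\calR}{\mathcal R}
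\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Div}{\operatorname{div}}

\title[The slip condition at Lagrange nodes]{The slip condition at Lagrange nodes:
an order barrier and a conservative, penalty-free remedy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The slip condition for viscous flow is commonly discretized by making the velocity
orthogonal to a normal vector at each boundary node. On curved domains the best
known energy error bound for this method is $O(h^{3/2})$. It was proved for
polyhedral approximations of the domain, where the geometry alone limits the rate.
We show that curved elements do not remove the limitation. For isoparametric
Taylor--Hood elements of degree $k\ge2$ the worst-case order is exactly
$\min\{k,s+\frac12\}$, where $k+s-1$ is the degree of the quadrature rule carried
by the nodes of a face. No choice of normals improves it. On tetrahedra the order
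is $3/2$ for every $k$ if the nodes are equispaced, and no placement of the nodes
gives order $k$. We then construct a local correction of the nodal space that has
the same unknowns and the same polynomial degree. It has exactly zero net flux
through the discrete boundary, needs no penalty or multiplier, and converges with
optimal order in $H^1$ and $L_2$ in two and three dimensions.
\end{abstract}

\maketitle

\section{Introduction}

We study the Stokes problem with a slip boundary condition:
\begin{subequations}\label{eqn:Stokes}
\begin{alignat}{2}
-2\Div\Def\bu+\bu+\nabla p&=\bff,\qquad \Div\bu=0\qquad&&\text{in }\Omega,\\
\bu\cdot\bn&=0,\qquad ({\bf I}-\bn\otimes\bn)(\Def\bu)\bn=0\qquad&&\text{on }\Gamma.
\end{alignat}
\end{subequations}
The domain $\Omega\subset\bbR^d$, $d\in\{2,3\}$, is bounded and has a smooth
boundary $\Gamma$ with outward unit normal $\bn$. The symmetric gradient is
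denoted by $\Def$, and $p$ has mean value zero. The zeroth-order term spares us a
separate discussion of rigid rotations.

Isoparametric Taylor--Hood elements of degree $k$ replace $\Omega$ by a piecewise
polynomial domain $\Omega_h$. Under no-slip conditions they converge with order
$k$ in the energy norm; see \cite{BoffiLi} for a recent complete analysis. The
slip condition is harder to impose because the normal $\bnu_h$ of
$\Gamma_h=\partial\Omega_h$ jumps between faces, so that requiring
$\bv\cdot\bnu_h=0$ overconstrains a continuous field. The classical way out
\cite{ESG82}, which remains in use \cite{MMN25}, is to select one vector $\bn_i$
at each boundary node $x_i$ and to require
\begin{equation}\label{eqn:nodalIntro}
\bv(x_i)\cdot\bn_i=0 .
\end{equation}
There are two customary selections. \emph{Geometric} normals approximate
$\bn(x_i)$, but they allow a net flux through $\Gamma_h$.
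\emph{Mass-consistent} normals are proportional to $\int_{\Gamma_h}\phi_i\bnu_h$,
where $\phi_i$ is the nodal basis function. They make the net flux vanish, but
were found to behave badly on quadratic tetrahedra \cite{Walkley04}.

The error analysis of slip conditions on curved walls began with the $O(h^{1/2})$
estimate of Verf\"urth \cite{Ver85}. For quadratic elements with accurate
geometric normals, Knobloch \cite{Kno99} and B\"ansch and Deckelnick \cite{BD99}
obtained $O(h^{3/2})$. These are the results closest to ours. They concern
polyhedral $\Omega_h$, for which $3/2$ is the natural order. A second group of
methods imposes the condition weakly, by a Lagrange multiplier \cite{Ver87}, by a
penalty \cite{DU15,KOZ16}, or by Nitsche's method \cite{GS22}. These methods add
unknowns or parameters; a historical account is given in \cite{KOZ16}. To our
knowledge it has remained open whether the nodal condition \eqref{eqn:nodalIntro}
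attains order $k$ once the boundary is approximated isoparametrically, and whether
a strongly imposed slip condition can be both of optimal order and conservative.

We answer the first question negatively and the second positively. Interpolation
at the nodes of a face defines a quadrature rule, whose degree of exactness we
write as $k+s-1$ with $s\ge1$. With accurate geometric normals we prove
\begin{equation}\label{eqn:rateIntro}
\|\bu-\bu_h\|_{L_2(\Omega)}+h\|\bu-\bu_h\|_{H^1(\Omega)}
\le Ch^{1+\min\{k,\,s+1/2\}}
\end{equation}
(Theorem \ref{thm:nodal}). Neither rate can be improved by any choice of the
vectors $\bn_i$, even one that depends on the exact solution
(Theorem \ref{thm:barrier}). The lower bound holds on every admissible mesh family
if $d=2$, and on an arbitrarily small perturbation of every such family if $d=3$.
The resulting worst-case orders in $H^1$ are as follows.
\[
\begin{array}{l|l|l}
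 & \text{equispaced nodes} & \text{general nodes}\\ \hline
d=2 & 2\ (k=2),\quad 3/2\ (k\text{ odd}),\quad 5/2\ (k\ge4\text{ even})
    & k\text{ only for Gauss--Lobatto nodes}\\
d=3 & 3/2\ \text{ for every }k\ge2 & \text{at most }k-1/2
\end{array}
\]
For $d=3$ and $k\ge3$ the bound $k-1/2$ holds on every admissible family
(Theorem \ref{thm:everymesh}). Whenever the order in the table is $3/2$,
mass-consistent normals give at most first order. Quadratic tetrahedra do reach
order two on suitable uniformly subdivided meshes (Proposition \ref{prop:P2}), so
the loss need not be visible in a standard convergence test. Finally, we modify
the nodal space so that the optimal orders hold for all $k$, all node sets and all
admissible meshes, with exactly zero net flux (Theorem \ref{thm:corrected}).

The source of the loss is that $\bv\cdot\bn$ does not vanish between the nodes.
The normal stress $\sigma$ therefore does spurious work
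$\int_\Gamma\sigma\,\bv\cdot\bn$, and this integral is a quadrature error. A
similar mechanism is known for Piola-mapped elements on triangles, where it is
countered by placing the edge nodes at Gauss--Lobatto points \cite{DurstNeilan,DN25}.
For the slip condition in three dimensions the quadrature takes place on triangles,
which carry no Gauss--Lobatto rule \cite{Helenbrook}. To turn this observation
into a lower bound for all normals at once, we test the discrete equations with
the boundary values of $\bu_h$ itself, with signs changed from node to node.

In the remedy, the normal nodal values become local linear functions of the
tangential ones. Near each boundary edge we choose one master face and use the
projection onto its plane to compare data on faces that are not coplanar, a device
used for surface vector fields in \cite{DN24}. A multiple of the edge bubble then
cancels the moments of $\bv\cdot\bn$ against polynomials on that plane. Normal
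bubbles that adjust a flux go back to \cite{BR85}, and local elimination of moment
conditions is familiar from mortar methods \cite{Wohlmuth}. The flux through a
single face of $\Gamma_h$ is one order too inaccurate to be used directly. We
repair it by edge integrals that cancel in the sum over all faces.

We treat quasi-uniform simplicial meshes and assume that all integrals are
evaluated exactly. The paper is theoretical and reports no computations.

Section \ref{sec-notation} fixes the notation and studies the nodal quadrature
rule. Section \ref{sec-FE} introduces the nodal and corrected spaces. Upper bounds
are proved in Section \ref{sec-FEM} and lower bounds in Section \ref{sec-lower}.
Section \ref{sec-impl} contains remarks on implementation.

\section{Notation and Preliminaries}\label{sec-notation}

Let $\varrho$ be the signed distance to $\Gamma$, negative in $\Omega$. Near
$\Gamma$ we have the closest point projection $\pi(x)=x-\varrho(x)\nabla\varrho(x)$
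and the Weingarten map ${\bf H}=D^2\varrho$, and $\bn\circ\pi=\nabla\varrho$.
Spaces of vector fields are printed in boldface, and $\bH^t_T(\Omega)$ consists of
the fields in $\bH^t(\Omega)$ with $\bv\cdot\bn=0$ on $\Gamma$. Set
\[
a(\bw,\bv)=\int_\Omega 2\Def\bw:\Def\bv+\bw\cdot\bv,\qquad
b(\bv,q)=-\int_\Omega q\Div\bv .
\]
By Korn's inequality $a$ is coercive on all of $\bH^1(\Omega)$. With the normal
stress $\sigma=2\bn\cdot(\Def\bu)\bn-p$, Green's formula gives
\begin{equation}\label{eqn:Green}
a(\bu,\bv)+b(\bv,p)=\int_\Omega\bff\cdot\bv+\calR(\bv),\qquad
\calR(\bv):=\int_\Gamma\sigma\,\bv\cdot\bn\qquad\forall\bv\in\bH^1(\Omega).
\end{equation}
We use the known result that for $\bff\in\bm L_2(\Omega)$ problem
\eqref{eqn:Stokes} has a unique solution, and that \cite{SS73,BdV04}
\begin{equation}\label{eqn:reg}
\|\bu\|_{H^2(\Omega)}+\|p\|_{H^1(\Omega)}\le C\|\bff\|_{L_2(\Omega)}.
\end{equation}

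\subsection{Meshes and isoparametric elements}

A family of conforming simplicial meshes of polytopes $\tilde\Omega_h$
approximating $\Omega$ is called \emph{admissible} if it is shape-regular and
quasi-uniform, the boundary vertices lie on $\Gamma$, the map
$\pi:\partial\tilde\Omega_h\to\Gamma$ is a homeomorphism, and each simplex has an
interior vertex. A \emph{face} will always mean a $(d-1)$-simplex of the boundary.
The set of boundary edges is $\calE_h$; for $d=2$ these are the faces. The hat
function of a vertex $a$ is $\lambda_a$. Throughout, $h$ is sufficiently small.
The symbols $\lesssim$, $\approx$ and $O(\cdot)$ hide constants independent of
$h$, which depend on the mesh only through its shape-regularity and
quasi-uniformity.

As is standard for curved elements \cite{Lenoir,Bernardi}, we fix an elementwise
smooth homeomorphism $\Psi_h:\tilde\Omega_h\to\Omega$ that equals $\pi$ on the
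boundary, equals the identity on simplices not meeting the boundary, and satisfies
\[
|D\Psi_h-{\bf I}|\lesssim h,\qquad |D^j\Psi_h|\le C_j\quad(j\ge2)
\]
on each simplex. One such map is
\[
\Psi_h(x)=x-\sum_{[a,b]\in\calE_h}\lambda_a(x)\lambda_b(x)
\int_{\substack{t_1,t_2\ge0\\ t_1+t_2\le1}}
D^2\pi\big(x+t_1(a-x)+t_2(b-x)\big)[b-a,b-a]\,dt .
\]
It equals $\pi$ on each face by the error formula for linear interpolation in
\cite{Waldron}, since the linear interpolant of $\pi$ on a face is the identity.

Fix $k\ge2$ and a set of Lagrange nodes on the reference simplex. We only assume
that the set is invariant under permutations of the vertices, and that the nodes
on each closed subsimplex are unisolvent for $\pol_k$ on that subsimplex. Let
$\tilde x_i$, $\phi_i$ and $I_h$ be the resulting global nodes, basis functions
and interpolation operator, and let $x_i=\Psi_h(\tilde x_i)$. The indices of the
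boundary nodes form the set $\calN_h$. The computational domain is
$\Omega_h=(I_h\Psi_h)(\tilde\Omega_h)$. Its boundary $\Gamma_h$ passes through the
points $x_i\in\Gamma$, $i\in\calN_h$, and has outward unit normal $\bnu_h$.

We identify functions on $\tilde\Omega_h$, $\Omega$ and $\Omega_h$ by composition
with $\Psi_h$ and $I_h\Psi_h$, componentwise in the case of vector fields. A face
has three versions $\tilde F\subset\partial\tilde\Omega_h$, $F\subset\Gamma$ and
$F_h\subset\Gamma_h$, and the same notation is used for edges and patches.
Elementwise Sobolev norms in the three configurations are uniformly equivalent.
Broken norms are denoted by $H^m_h$. The map
$G_h=\Psi_h\circ(I_h\Psi_h)^{-1}:\Omega_h\to\Omega$ is the identity outside the
layer $B_h$ of elements meeting the boundary, and interpolation estimates give
$|G_h-{\rm id}|+h|DG_h-{\bf I}|\lesssim h^{k+1}$. Hence the surface measures of
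$\Gamma$ and $\Gamma_h$ have ratio $1+O(h^k)$, and on $\Gamma_h$
\begin{equation}\label{eqn:geom}
|\varrho|+|\nabla\varrho-\bn|\lesssim h^{k+1},\qquad|\bnu_h-\bn|\lesssim h^k .
\end{equation}
The Jacobian $J_F$ of $\pi:\tilde F\to F$ has bounded derivatives of all orders,
and
\begin{equation}\label{eqn:J}
|J_F-1|+h|\nabla J_F|\lesssim h^2 .
\end{equation}

Let $S_h^j$ be the space of continuous functions that are piecewise in $\pol_j$ on
$\tilde\Omega_h$. We set
\[
\bS_h=(S_h^k)^d,\qquad\mathring{\bV}_h=\bS_h\cap\bH^1_0(\Omega),\qquad
Q_h=\Big\{q\in S_h^{k-1}:\ \int_{\Omega_h}q=0\Big\}.
\]
Scaling shows that for $\bv\in\bS_h$
\begin{equation}\label{eqn:scaling}
\|\bv\|_{L_2(\Gamma)}^2\approx h^{d-1}\sum_{i\in\calN_h}|\bv(x_i)|^2,\qquad
\|\bv\|_{H^m_h(\Gamma)}\lesssim h^{-1/2}\|\bv\|_{H^m_h(B_h)},
\end{equation}
and that
\begin{equation}\label{eqn:lift}
\|\bv\|_{H^m_h(\Omega)}\lesssim h^{1/2-m}\|\bv\|_{L_2(\Gamma)}
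\qquad\text{if $\bv$ vanishes at all interior nodes.}
\end{equation}
We also need the usual strip estimate
\begin{equation}\label{eqn:strip}
\|w\|_{L_2(B_h)}\lesssim h^{1/2}\|w\|_{H^1(\Omega)}\qquad\forall w\in H^1(\Omega).
\end{equation}

\subsection{The nodal quadrature rule}

Let $\hat F\subset\bbR^{d-1}$ be the unit simplex, with nodes $\hat x_i$, basis
functions $\hat\phi_i$ and interpolation operator $\hat I$.

\begin{definition}\label{def:s}
The \emph{excess} of the node set is the integer $s\ge1$ such that the quadrature
error $\hat E(g)=\int_{\hat F}(g-\hat Ig)$ vanishes on $\pol_{k+s-1}$ but not on
$\pol_{k+s}$. The \emph{moment of order $t\ge1$} of the node $\hat x_i$ is the
homogeneous polynomial
\[
\mu_{i,t}(\xi)=\int_{\hat F}\hat\phi_i(\hat x)\,\big(\xi\cdot(\hat x-\hat x_i)\big)^t\,d\hat x,
\qquad\xi\in\bbR^{d-1}.
\]
\end{definition}

The inequality $s\le k-1$ in part (iii) of the next lemma is the nonexistence of
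Gauss--Lobatto rules on triangles \cite{Helenbrook}.

\begin{lemma}\label{lem:quad}
\begin{enumerate}
\item[(i)] All moments of orders $1,\dots,s-1$ vanish. Some node that is not a
vertex has a nonzero moment of order $s$.
\item[(ii)] If $d=2$, then $s\le k$, with equality precisely for the
Gauss--Lobatto nodes.
\item[(iii)] If $d=3$, then $s\le k-1$. If also $k\ge3$, some node in the interior
of $\hat F$ has a nonzero moment of order at most $k-1$.
\item[(iv)] For equispaced nodes, $s=2$ if $d=2$ and $k$ is even, and $s=1$
otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The integrand $g_{i,t,\xi}$ of $\mu_{i,t}(\xi)$ has degree at most $k+t$ and
vanishes at every node. Thus $\mu_{i,t}(\xi)=\hat E(g_{i,t,\xi})$, which is zero
for $t<s$. The basis functions of the non-vertex nodes span a complement of
$\pol_1$ in $\pol_k$. As $k\ge2$, their parts of degree $k$ span all homogeneous
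polynomials of that degree. Powers of linear forms span the homogeneous
polynomials of degree $s$. So $\pol_{k+s}$ is spanned by $\pol_{k+s-1}$ and the
functions $g_{i,s,\xi}$ of non-vertex nodes, and $\hat E$ cannot vanish on all of
the latter.

(ii) This is the classical characterization of the Gauss--Lobatto rule: among the
rules with $k+1$ nodes including both endpoints, it alone has the maximal degree
$2k-1$.

(iii) There are fewer than $\dim\pol_{k-2}$ interior nodes, so some nonzero
$r\in\pol_{k-2}$ vanishes at all of them. Let $\hat b$ be the cubic bubble. Then
$g=\hat br^2\in\pol_{2k-1}$ vanishes at every node and has positive integral.
Hence $s\le k-1$. For $k\ge3$ the interior basis functions span
$\hat b\,\pol_{k-3}$, so $g=\sum_i\hat\phi_iP_i$ with $P_i\in\pol_{k-1}$ and a sum
over interior nodes. Evaluation at $\hat x_i$ gives $P_i(\hat x_i)=0$. Since some
$\int_{\hat F}\hat\phi_iP_i$ is nonzero, so is a moment of that node of order at
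most $k-1$.

(iv) Let $\omega(x)=\prod_{j=0}^k(x-j/k)$. The closed Newton--Cotes rule has exact
degree $k$ for odd $k$ and $k+1$ for even $k$ \cite[Chapter 7]{IK}. This is the
claim for $d=2$. It means that $\int_0^1\omega\ne0$ for odd $k$, while
$\int_0^1\omega=0\ne\int_0^1x\omega$ for even $k$. If $d=3$, then
$\omega(\hat x^{(1)})$, with $\hat x^{(1)}$ the first coordinate, vanishes at all
nodes and has integral $\int_0^1(1-x)\omega$ over $\hat F$. This equals
$\frac12\int_0^1\omega$ for odd $k$, by symmetry, and $-\int_0^1x\omega$ for even
$k$. It is nonzero in both cases, so $s=1$.
\end{proof}

\section{Finite element spaces and inf-sup stability}\label{sec-FE}

\subsection{Nodal spaces and approximation properties}

\begin{definition}\label{def:nodal}
A \emph{nodal space} is a space of the form
$\{\bv\in\bS_h:\ \bv(x_i)\in T_i\ \forall i\in\calN_h\}$, where the $T_i$ are
arbitrary subspaces of $\bbR^d$. A subspace of $\bS_h$ is \emph{conservative} if
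$\int_{\Gamma_h}\bv\cdot\bnu_h=0$ for each of its members.
\end{definition}

The lower bounds will apply to all nodal spaces. For the upper bounds we take unit
vectors $\bn_i$ with
\begin{equation}\label{eqn:normals}
|\bn_i-\bn(x_i)|\lesssim h^{k+1}\qquad\forall i\in\calN_h .
\end{equation}
These can be the exact normals, or they can be computed from the mesh
(Section \ref{sec-impl}). We put
\[
\bV_h=\{\bv\in\bS_h:\ \bv(x_i)\cdot\bn_i=0\ \ \forall i\in\calN_h\},\qquad
\bbn=\sum_{i\in\calN_h}\bn_i\phi_i ,
\]
and note that $|\bbn-\bn|\lesssim h^{k+1}$ on $\Gamma$. The violation of the slip
condition is measured by
\[
\eta(\bv)=\|\bv\cdot\bn\|_{L_2(\Gamma)}+h^{k+1}\|\bv\|_{H^1(\Gamma)},
\]
which also bounds $\|\bv\cdot\bbn\|_{L_2(\Gamma)}$ up to a constant.

\begin{lemma}\label{lem:interp}
For $\bv\in\bV_h$,
\begin{equation}\label{eqn:eta}
\eta(\bv)\lesssim h^{m+1/2}\|\bv\|_{H^m_h(B_h)},\qquad 0\le m\le k .
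\end{equation}
There is a linear operator $\Pi_h:\bH^2_T(\Omega)\to\bV_h$ such that, for
$2\le t\le k+1$ and $0\le m\le t$,
\begin{gather}
\|\bz-\Pi_h\bz\|_{H^m_h(\Omega)}\lesssim h^{t-m}\|\bz\|_{H^t(\Omega)},\label{eqn:Pi1}\\
\|\Pi_h\bz\|_{H^{t-1}_h(B_h)}\lesssim h^{1/2}\|\bz\|_{H^t(\Omega)},\qquad
\eta(\Pi_h\bz)\lesssim h^t\|\bz\|_{H^t(\Omega)}.\label{eqn:Pi2}
\end{gather}
\end{lemma}

\begin{proof}
On a flat face the derivatives of $\bv$ of order $k+1$ vanish and those of $\bn$
are bounded. Moreover $|\bv(x_i)\cdot\bn(x_i)|\lesssim h^{k+1}|\bv(x_i)|$ by
\eqref{eqn:normals}. Therefore
\[
\|\bv\cdot\bn\|_{L_2(\tilde F)}\lesssim
h^{k+1}|\bv\cdot\bn|_{H^{k+1}(\tilde F)}+\|I_h(\bv\cdot\bn)\|_{L_2(\tilde F)}
\lesssim h^{k+1}\|\bv\|_{H^k(\tilde F)} .
\]
Summation, \eqref{eqn:scaling} and an inverse estimate give \eqref{eqn:eta}.

Define $\Pi_h\bz=I_h\bz-\sum_{i\in\calN_h}(\bz(x_i)\cdot\bn_i)\bn_i\phi_i$. We have
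$|\bz(x_i)\cdot\bn_i|\lesssim h^{k+1}\|\bz\|_{H^2(\Omega)}$ by \eqref{eqn:normals}
and Sobolev embedding. By \eqref{eqn:lift} the sum has $H^m_h$ norm
$O(h^{k+3/2-m})\|\bz\|_{H^2(\Omega)}$, so \eqref{eqn:Pi1} follows from the same
estimate for $I_h$. The first bound in \eqref{eqn:Pi2} follows from
\eqref{eqn:Pi1} and \eqref{eqn:strip}, and the second from the first and
\eqref{eqn:eta}.
\end{proof}

\subsection{The corrected space}

We first divide the total flux through $\Gamma_h$ among the faces. Suppose $d=3$.
On each curved edge $e_h\subset\Gamma_h$, choose an endpoint $a$ and let
$\varrho_e(x)=\int_a^x\bbn\cdot dX$ be the line integral along $e_h$. This is a
computable approximation of $\varrho$. Let $\bt_F$ be the unit tangent of
$\partial F_h$, positively oriented with respect to $\bnu_h$. We define
\begin{equation}\label{eqn:Lambda}
\Lambda_F(\bv)=\int_{F_h}\bv\cdot\bnu_h
+\sum_{e\subset\partial F}\int_{e_h}\varrho_e\,\bv\cdot(\bt_F\times\bbn).
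\end{equation}
For $d=2$ the sum over edges is omitted. The following lemma is proved in the
appendix.

\begin{lemma}\label{lem:flux}
For $\bv\in\bS_h$,
\[
\sum_F\Lambda_F(\bv)=\int_{\Gamma_h}\bv\cdot\bnu_h,\qquad
\Big|\Lambda_F(\bv)-\int_{F_h}\bv\cdot\bbn\Big|\lesssim h^{k+1}\|\bv\|_{W^1_1(F)} .
\]
\end{lemma}

For $e=[a,b]\in\calE_h$ let $b_e=\lambda_a\lambda_b$, and let $\omega_e$ be the
union of the faces containing $e$. Each face belongs to $1/\theta$ of these
patches, where $\theta=1$ for $d=2$ and $\theta=1/3$ for $d=3$. Choose a master
face $\tilde F_e\subset\tilde\omega_e$, and let $P_e$ be the orthogonal projection
onto its affine hull. For a polynomial $r$ of degree at most $k-2$ on this hull,
set
\[
m_r=\sum_{x_i\in\omega_e}r(P_ex_i)\,\phi_i\big|_{\omega_e},\qquad
\bw_r=\sum_{x_i\in\omega_e}b_e(x_i)\,r(P_ex_i)\,\bn_i\phi_i\in\bS_h .
\]
The functions $m_r$ form a space $M_e$ that contains the constants, and the fields
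$\bw_r$ form a space $\bm Z_e$. The trace of $\bw_r$ is supported in $\omega_e$.
We write $\langle m\rangle$ for the mean value of $m$ over $\omega_{e,h}$.

\begin{definition}\label{def:corr}
Given $\bv\in\bV_h$ and $e\in\calE_h$, let $\bc_e\in\bm Z_e$ solve
\begin{subequations}\label{eqn:local}
\begin{align}
\int_{\omega_{e,h}}m\,(\bc_e+\theta\bv)\cdot\bbn&=0
\qquad\forall m\in M_e\text{ with }\langle m\rangle=0,\label{eqn:local1}\\
\int_{\omega_{e,h}}\bc_e\cdot\bnu_h+\theta\sum_{F\subset\omega_e}\Lambda_F(\bv)&=0 .
\label{eqn:local2}
\end{align}
\end{subequations}
Set $C_h\bv=\sum_{e\in\calE_h}\bc_e$. The \emph{corrected space} is
$\bV_h^*=\{\bv+C_h\bv:\ \bv\in\bV_h\}\subset\bS_h$.
\end{definition}

The correction changes only the components along $\bn_i$ at the boundary nodes.
Thus $\bV_h^*$ and $\bV_h$ have the same degrees of freedom.

\begin{lemma}\label{lem:corr}
The problems \eqref{eqn:local} are uniquely solvable. The space $\bV_h^*$ is
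conservative and contains $\mathring{\bV}_h$. For $\bv\in\bV_h$,
\begin{equation}\label{eqn:Cbound}
\Big(\sum_e\|\bc_e\|_{L_2(\omega_e)}^2\Big)^{1/2}+h^{1/2}\|C_h\bv\|_{H^1(\Omega)}
\lesssim\eta(\bv),\qquad
\|\bv+C_h\bv\|_{H^1(\Omega)}\approx\|\bv\|_{H^1(\Omega)} .
\end{equation}
\end{lemma}

\begin{proof}
Problem \eqref{eqn:local} is equivalent to $A_e(\bc_e,m)=-\theta L_e(m)$ for all
$m\in M_e$, where
\begin{align*}
A_e(\bw,m)&=\int_{\omega_{e,h}}m\,\bw\cdot\bbn
+\langle m\rangle\int_{\omega_{e,h}}\bw\cdot(\bnu_h-\bbn),\\
L_e(m)&=\int_{\omega_{e,h}}m\,\bv\cdot\bbn
+\langle m\rangle\sum_{F\subset\omega_e}\Big(\Lambda_F(\bv)-\int_{F_h}\bv\cdot\bbn\Big).
\end{align*}
Let $|r|=\|r\|_{L_\infty(\tilde F_e)}$, and let $\tilde r$ be the restriction of
$r\circ P_e$ to the flat patch $\tilde\omega_e$. On each flat face both $\tilde r$
and $b_e\tilde r$ lie in $\pol_k$, so they are reproduced by $I_h$. Since
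$|x_i-\tilde x_i|\lesssim h^2$, we have $r(P_ex_i)=\tilde r(\tilde x_i)+O(h)|r|$.
Also $\bn_i\cdot\bbn=1+O(h)$ on the patch. It follows that
\[
m_r=\tilde r+O(h)|r|,\qquad\bw_r\cdot\bbn=b_e\tilde r+O(h)|r|
\qquad\text{on }\tilde\omega_e .
\]
Together with \eqref{eqn:geom} this gives
\[
A_e(\bw_r,m_r)=\int_{\tilde\omega_e}b_e\tilde r^2+O(h^d)|r|^2\gtrsim h^{d-1}|r|^2 .
\]
The square system for $r$ is therefore invertible. The $L_2(\omega_e)$ norms of
$\bw_r$ and $m_r$ are $O(h^{(d-1)/2})|r|$. Bounding $L_e$ by Lemma \ref{lem:flux},
we find
\[
\|\bc_e\|_{L_2(\omega_e)}\lesssim
\|\bv\cdot\bbn\|_{L_2(\omega_e)}+h^{k+1}\|\bv\|_{H^1(\omega_e)} .
\]
Summation and \eqref{eqn:lift} give the first part of \eqref{eqn:Cbound}. By
\eqref{eqn:eta} it implies $\|C_h\bv\|_{H^1(\Omega)}\lesssim h\|\bv\|_{H^1(\Omega)}$,
and the second part follows. Clearly $C_h$ vanishes on $\mathring{\bV}_h$. Finally,
summing \eqref{eqn:local2} over the edges yields
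$\int_{\Gamma_h}C_h\bv\cdot\bnu_h=-\sum_F\Lambda_F(\bv)=-\int_{\Gamma_h}\bv\cdot\bnu_h$.
\end{proof}

The normal component of a corrected field is nearly orthogonal to smooth functions.

\begin{lemma}\label{lem:cons}
Let $\bv\in\bV_h$ and $\bv^*=\bv+C_h\bv$. Then
$\|\bv^*\cdot\bn\|_{L_2(\Gamma)}\lesssim\eta(\bv)$, and
\[
\Big|\int_\Gamma\tau\,\bv^*\cdot\bn\Big|\lesssim
h^{k+1/2}\|\tau\|_{H^{k-1}(\Gamma)}\|\bv\|_{H^1(B_h)}
\qquad\forall\tau\in H^{k-1}(\Gamma).
\]
\end{lemma}

\begin{proof}
The first bound is immediate from \eqref{eqn:Cbound}. By \eqref{eqn:eta} and
\eqref{eqn:scaling},
\[
X:=h^{k-1}\eta(\bv)+h^{k+1}\|\bv\|_{H^1(\Gamma)}\lesssim h^{k+1/2}\|\bv\|_{H^1(B_h)},
\]
so it suffices to bound the integral by $CX\|\tau\|_{H^{k-1}(\Gamma)}$.

We first approximate $\tau$ from $M_e$. The projection $P_e$ maps a neighborhood
$U_e\subset\Gamma$ of $\omega_e$ onto a ball of radius comparable to $h$, and the
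derivatives of its inverse are uniformly bounded. In this chart let $r$ be the
averaged Taylor polynomial of $\tau$ of degree $k-2$ \cite[Chapter 4]{BS}. Then
\[
h^{1-k}\|\tau-r\circ P_e\|_{L_2(U_e)}+\|r\circ P_e\|_{H^{k+1}(U_e)}
\lesssim\|\tau\|_{H^{k-1}(U_e)},
\]
because the derivatives of $r$ of order above $k-2$ vanish. The function
$m_e:=m_r$ is the Lagrange interpolant of $r\circ P_e$ on $\omega_e$. The sets
$U_e$ have bounded overlap, so
\begin{equation}\label{eqn:me}
\sum_e\|\tau-m_e\|_{L_2(\omega_e)}^2\lesssim h^{2k-2}\|\tau\|_{H^{k-1}(\Gamma)}^2 .
\end{equation}

Replacing $\Gamma$ by $\Gamma_h$ and then $\bn$ by $\bbn$ changes the integral by
at most a constant times
\[
\big(h^k\|\bv^*\cdot\bn\|_{L_2(\Gamma)}+h^{k+1}\|\bv^*\|_{L_2(\Gamma)}\big)
\|\tau\|_{L_2(\Gamma)}\lesssim X\|\tau\|_{L_2(\Gamma)} .
\]
Let $y_e=(\bc_e+\theta\bv)\cdot\bbn$. By \eqref{eqn:local1},
\[
\int_{\Gamma_h}\tau\,\bv^*\cdot\bbn=\sum_e\int_{\omega_{e,h}}\tau y_e
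=\sum_e\int_{\omega_{e,h}}(\tau-m_e)y_e+\sum_e\langle m_e\rangle\int_{\omega_{e,h}}y_e .
\]
The first sum on the right is $O(h^{k-1})\eta(\bv)\|\tau\|_{H^{k-1}(\Gamma)}$ by
\eqref{eqn:me} and \eqref{eqn:Cbound}. For the second, \eqref{eqn:local2},
\eqref{eqn:geom} and Lemma \ref{lem:flux} give
\[
\Big|\langle m_e\rangle\int_{\omega_{e,h}}y_e\Big|\lesssim\|m_e\|_{L_2(\omega_e)}
\big(h^k\|\bc_e\|_{L_2(\omega_e)}+h^{k+1}\|\bv\|_{H^1(\omega_e)}\big).
\]
These terms add up to at most $CX\|\tau\|_{H^{k-1}(\Gamma)}$.
\end{proof}

\subsection{Inf-sup stability}

All of our velocity spaces contain $\mathring{\bV}_h$, so stability under no-slip
conditions is enough. This is known \cite{Boffi97,BoffiLi}. We recall the argument,
which combines tangential edge bubbles with Verf\"urth's technique \cite{Ver84}.

\begin{lemma}\label{lem:infsup}
For all $q\in Q_h$,
\[
\|q\|_{L_2(\Omega)}\lesssim\sup_{\bv\in\mathring{\bV}_h\setminus\{0\}}
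\frac{\int_{\Omega_h}q\Div\bv}{\|\bv\|_{H^1(\Omega)}} .
\]
\end{lemma}

\begin{proof}
Let $S$ be the supremum of $b(\bv,q)/\|\bv\|_{H^1(\Omega)}$ over
$\mathring{\bV}_h$. On the flat mesh put
$\bv=\sum\lambda_a\lambda_b\,((b-a)\cdot\nabla q)\,(b-a)$, summed over the edges
$[a,b]\notin\calE_h$. Tangential derivatives of $q$ are continuous, so
$\bv\in\mathring{\bV}_h$. Each simplex has $d$ such edges at an interior vertex.
Hence $\int_{\tilde\Omega_h}\bv\cdot\nabla q\gtrsim h^2\|\nabla q\|_{L_2}^2$, while
$\|\bv\|_{L_2}+h\|\bv\|_{H^1}\lesssim h^2\|\nabla q\|_{L_2}$. Passing to $\Omega$
changes the integral by $O(h^3)\|\nabla q\|_{L_2}^2$. Thus
$h\|\nabla q\|_{L_2}\lesssim S$.

Let $\bar q$ be the mean of $q$ over $\Omega$. Choose $\bw\in\bH^1_0(\Omega)$ with
$-\Div\bw=q-\bar q$ and $\|\bw\|_{H^1}\lesssim\|q-\bar q\|_{L_2}$. Testing with its
Scott--Zhang interpolant gives
$\|q-\bar q\|_{L_2}\lesssim S+h\|\nabla q\|_{L_2}\lesssim S$. Both $|\bar q|$ and
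the change in $S$ on passing to $\Omega_h$ are $O(h^k)\|q\|_{L_2}$, and can be
absorbed.
\end{proof}

\section{Finite element method and convergence analysis}\label{sec-FEM}

Let $a_h$ and $b_h$ be the forms $a$ and $b$ with derivatives and integrals taken
on $\Omega_h$. Given a space $\bW_h$ with
$\mathring{\bV}_h\subset\bW_h\subset\bS_h$, we seek
$(\bu_h,p_h)\in\bW_h\times Q_h$ with
\begin{equation}\label{eqn:FEM}
\begin{aligned}
a_h(\bu_h,\bv)+b_h(\bv,p_h)&=\int_{\Omega_h}\bff\cdot\bv\qquad&&\forall\bv\in\bW_h,\\
b_h(\bu_h,q)&=0&&\forall q\in Q_h .
\end{aligned}
\end{equation}
A change of variables by $G_h$ shows that
\begin{equation}\label{eqn:forms}
|(a_h-a)(\bw,\bv)|+|(b_h-b)(\bv,q)|\lesssim
h^k\big(\|\bw\|_{H^1(B_h)}+\|q\|_{L_2(B_h)}\big)\|\bv\|_{H^1(B_h)} .
\end{equation}
In particular $a_h$ is coercive. By Lemma \ref{lem:infsup}, problem
\eqref{eqn:FEM} is well posed uniformly in $h$ and $\bW_h$. We abbreviate
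\begin{gather*}
N=\|\bu\|_{H^{k+1}(\Omega)}+\|p\|_{H^k(\Omega)},\qquad
E=\|\bu-\bu_h\|_{H^1(\Omega)}+\|p-p_h\|_{L_2(\Omega)},\\
\|\calR\|_{\bW_h'}=\sup_{\bv\in\bW_h\setminus\{0\}}|\calR(\bv)|/\|\bv\|_{H^1(\Omega)} .
\end{gather*}

\begin{lemma}\label{lem:Strang}
With constants independent of $\bW_h$,
\begin{align}
E&\lesssim\inf_{\bw\in\bW_h}\|\bu-\bw\|_{H^1(\Omega)}+\|\calR\|_{\bW_h'}+h^kN,
\label{eqn:upper}\\
\|\calR\|_{\bW_h'}&\lesssim\|\bu-\bu_h\|_{H^1(\Omega)}+h^kN .\label{eqn:lower}
\end{align}
If $K_h:\bH^2_T(\Omega)\to\bW_h$ is linear and
$\|\bz-K_h\bz\|_{H^1(\Omega)}\lesssim h\|\bz\|_{H^2(\Omega)}$, then
\begin{equation}\label{eqn:dual}
\|\bu-\bu_h\|_{L_2(\Omega)}\lesssim hE+h^{k+1}N+\|\bu_h\cdot\bn\|_{L_2(\Gamma)}
+\sup_{\bz\in\bH^2_T(\Omega)\setminus\{0\}}\frac{|\calR(K_h\bz)|}{\|\bz\|_{H^2(\Omega)}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\be=\bu-\bu_h$. From \eqref{eqn:Green} and \eqref{eqn:FEM},
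\begin{equation}\label{eqn:error}
a_h(\be,\bv)+b_h(\bv,p-p_h)=\calR(\bv)+\mathcal G(\bv),\qquad
b_h(\be,q)=(b_h-b)(\bu,q)
\end{equation}
for $\bv\in\bW_h$ and $q\in Q_h$, where
\[
\mathcal G(\bv)=(a_h-a)(\bu,\bv)+(b_h-b)(\bv,p)
+\int_\Omega\bff\cdot\bv-\int_{\Omega_h}\bff\cdot\bv .
\]
The load term obeys the analogue of \eqref{eqn:forms}, and
$\|\bff\|_{H^1(\Omega)}\lesssim N$. So \eqref{eqn:strip} gives
\begin{equation}\label{eqn:G}
|\mathcal G(\bv)|+|(b_h-b)(\bu,q)|\lesssim
h^{k+1/2}N\big(\|\bv\|_{H^1(B_h)}+\|q\|_{L_2(B_h)}\big).
\end{equation}
Let $p_I\in Q_h$ be the Scott--Zhang interpolant of $p$ minus its mean over
$\Omega_h$, so that $\|p-p_I\|_{L_2}\lesssim h^kN$. Discrete stability applied to
$(\bw-\bu_h,p_I-p_h)$ gives \eqref{eqn:upper}.

The functional $\calR$ vanishes on $\mathring{\bV}_h$. Hence
Lemma \ref{lem:infsup} and \eqref{eqn:error} give
$\|p-p_h\|_{L_2}\lesssim\|\be\|_{H^1}+h^kN$. Solving \eqref{eqn:error} for
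$\calR(\bv)$ then proves \eqref{eqn:lower}.

Let $(\bz,\varphi)$ solve \eqref{eqn:Stokes} with load $\be$, and let $\sigma_z$ be
its normal stress. Put $\bz_h=K_h\bz$, and define $\varphi_I$ in the same way as
$p_I$. By \eqref{eqn:reg} and \eqref{eqn:strip},
\begin{gather*}
\|\sigma_z\|_{L_2(\Gamma)}\lesssim\|\be\|_{L_2},\qquad
\|\bz-\bz_h\|_{H^1}+\|\varphi-\varphi_I\|_{L_2}\lesssim h\|\be\|_{L_2},\\
\|\bz_h\|_{H^1(B_h)}+\|\varphi_I\|_{L_2(B_h)}\lesssim h^{1/2}\|\be\|_{L_2}.
\end{gather*}
Formula \eqref{eqn:Green} for $(\bz,\varphi)$ and \eqref{eqn:forms} show that
\[
\|\be\|_{L_2}^2=a_h(\be,\bz)+b_h(\be,\varphi)+\int_\Gamma\sigma_z\,\bu_h\cdot\bn
+O(h^kE)\|\be\|_{L_2}.
\]
By \eqref{eqn:error} the first two terms equal
\[
a_h(\be,\bz-\bz_h)+b_h(\be,\varphi-\varphi_I)-b_h(\bz_h,p-p_h)
+\calR(\bz_h)+\mathcal G(\bz_h)+(b_h-b)(\bu,\varphi_I).
\]
Since $\Div\bz=0$, the first three terms here are $O(hE)\|\be\|_{L_2}$. The last
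two are $O(h^{k+1}N)\|\be\|_{L_2}$ by \eqref{eqn:G}. This proves \eqref{eqn:dual}.
\end{proof}

\begin{theorem}\label{thm:corrected}
Let $d\in\{2,3\}$ and $k\ge2$, and let
$(\bu,p)\in\bH^{k+1}(\Omega)\times H^k(\Omega)$ solve \eqref{eqn:Stokes}. For every
node set and every admissible mesh family, the solution of \eqref{eqn:FEM} with
$\bW_h=\bV_h^*$ satisfies $\int_{\Gamma_h}\bu_h\cdot\bnu_h=0$ and
\[
\|\bu-\bu_h\|_{L_2(\Omega)}+h\|\bu-\bu_h\|_{H^1(\Omega)}+h\|p-p_h\|_{L_2(\Omega)}
\lesssim h^{k+1}\big(\|\bu\|_{H^{k+1}(\Omega)}+\|p\|_{H^k(\Omega)}\big).
\]
\end{theorem}

\begin{proof}
Conservation was shown in Lemma \ref{lem:corr}. Let $K_h=({\rm id}+C_h)\Pi_h$. By
\eqref{eqn:Pi1}, \eqref{eqn:Pi2} and \eqref{eqn:Cbound},
$\|\bz-K_h\bz\|_{H^1}\lesssim h^{t-1}\|\bz\|_{H^t}$ for $2\le t\le k+1$. The trace
theorem gives $\|\sigma\|_{H^{k-1}(\Gamma)}\lesssim N$. Lemma \ref{lem:cons},
\eqref{eqn:Cbound} and \eqref{eqn:Pi2} therefore yield
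\[
\|\calR\|_{\bW_h'}\lesssim h^{k+1/2}N,\qquad
|\calR(K_h\bz)|\lesssim h^{k+1}N\|\bz\|_{H^2(\Omega)} .
\]
Thus $E\lesssim h^kN$ by \eqref{eqn:upper}. Write $\bu_h=\bv_h+C_h\bv_h$ with
$\bv_h\in\bV_h$. Then, by Lemmas \ref{lem:cons}, \ref{lem:interp} and
\ref{lem:corr},
\begin{equation}\label{eqn:uhn}
\|\bu_h\cdot\bn\|_{L_2(\Gamma)}\lesssim\eta(\Pi_h\bu)+\eta(\bv_h-\Pi_h\bu)
\lesssim h^{k+1}N+h^{3/2}\|\bu_h-K_h\bu\|_{H^1}\lesssim h^{k+1}N+h^{3/2}E .
\end{equation}
The $L_2$ estimate now follows from \eqref{eqn:dual}.
\end{proof}

We turn to the uncorrected method. From here to the end of Section
\ref{sec-lower} the solution is smooth on $\overline\Omega$, and constants may
depend on it.

\begin{theorem}\label{thm:nodal}
Let $s$ be the excess of the node set. The solution of \eqref{eqn:FEM} with
$\bW_h=\bV_h$ satisfies
\[
\|\bu-\bu_h\|_{L_2(\Omega)}+h\|\bu-\bu_h\|_{H^1(\Omega)}+h\|p-p_h\|_{L_2(\Omega)}
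\lesssim h^{1+\min\{k,\,s+1/2\}} .
\]
\end{theorem}

\begin{proof}
On a flat face let $\bm g_F=J_F\,(\sigma\bn)\circ\pi$ and
$E_F(g)=\int_{\tilde F}(g-I_hg)$. For $\bv\in\bV_h$ the nodal values of
$\bv\cdot\bm g_F$ are $O(h^{k+1})|\bv(x_i)|$. Hence
\begin{equation}\label{eqn:Rquad}
\calR(\bv)=\sum_FE_F(\bv\cdot\bm g_F)+O(h^{k+1})\|\bv\|_{L_2(\Gamma)} .
\end{equation}
The functional $E_F$ vanishes on $\pol_{k+s-1}$, and $\bv$ has degree at most $k$.
The Bramble--Hilbert lemma and an inverse estimate give, for $m=1,2$,
\[
|E_F(\bv\cdot\bm g_F)|\lesssim h^{k+s}|\bv\cdot\bm g_F|_{W^{k+s}_1(\tilde F)}
\lesssim h^{k+s}\|\bv\|_{W^k_1(\tilde F)}\lesssim h^{s+m}\|\bv\|_{W^m_1(\tilde F)} .
\]
By \eqref{eqn:scaling} and the trace theorem we conclude that
\[
|\calR(\bv)|\lesssim(h^{s+m-1/2}+h^{k+1})\|\bv\|_{H^m_h(\Omega)},\qquad m=1,2 .
\]
The case $m=1$, \eqref{eqn:Pi1} and \eqref{eqn:upper} give the bound for $E$. For
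the $L_2$ bound we use \eqref{eqn:dual} with $K_h=\Pi_h$, the case $m=2$, and
\eqref{eqn:uhn} with $C_h$ replaced by zero.
\end{proof}

For quadratic tetrahedra the leading term of $\calR$ is explicit. If $e\in\calE_h$
has midpoint $\tilde x_e$ and its two faces $\tilde F,\tilde F'$ have third
vertices $c,c'$, set
\[
\bm\delta_e=|\tilde F|(c-\tilde x_e)+|\tilde F'|(c'-\tilde x_e).
\]

\begin{proposition}\label{prop:P2}
If $d=3$, $k=2$ and $\bW_h=\bV_h$, then
$E\lesssim h^2+\big(h^{-1}\sum_{e\in\calE_h}|\bm\delta_e|^2\big)^{1/2}$.
\end{proposition}

\begin{proof}
On the boundary write $\bv=\bv_1+\sum_e\bm\beta_e\phi_e$, with $\bv_1$ piecewise
linear and $\phi_e=4b_e$. Scaling gives
$\sum_e|\bm\beta_e|^2\lesssim h^{-1}\|\bv\|_{H^1(\Omega)}^2$. Since
$|E_F(\bv_1\cdot\bm g_F)|\lesssim h^3\|\bv_1\|_{W^1_1(\tilde F)}$, the part $\bv_1$
contributes $O(h^{5/2})\|\bv\|_{H^1(\Omega)}$ to \eqref{eqn:Rquad}. Integration in
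barycentric coordinates gives
$\int_{\tilde F}\phi_e\,(x-\tilde x_e)=\frac1{15}|\tilde F|(c-\tilde x_e)$. By
Taylor expansion and \eqref{eqn:J},
\[
\sum_{F\subset\omega_e}E_F(\phi_e\bm\beta_e\cdot\bm g_F)
=\sum_{F\subset\omega_e}\int_{\tilde F}\phi_e\,\bm\beta_e\cdot\big(\bm g_F-\bm g_F(\tilde x_e)\big)
=\tfrac1{15}\bm\beta_e\cdot D\big((\sigma\bn)\circ\pi\big)(\tilde x_e)\,\bm\delta_e
+O(h^4)|\bm\beta_e| .
\]
We sum over the $O(h^{-2})$ edges and apply the Cauchy--Schwarz inequality and
\eqref{eqn:upper}.
\end{proof}

\begin{remark}
In general $|\bm\delta_e|\lesssim h^3$, and $|\bm\delta_e|\lesssim h^4$ if
$|c+c'-2\tilde x_e|\lesssim h^2$. Suppose the boundary vertices are obtained by
subdividing finitely many triangles uniformly and mapping each triangle smoothly
to $\Gamma$. Then the sharper bound holds for all but $O(h^{-1})$ edges, and
$E\lesssim h^2$. The next section shows that small perturbations of the mesh
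destroy this rate.
\end{remark}

\section{Lower bounds for nodal spaces}\label{sec-lower}

In this section $\bW_h$ is an arbitrary nodal space, and no constant depends on
the subspaces $T_i$. For a smooth function $\tau$ on $\Gamma$ define
\[
r_i(\tau)=\int_\Gamma\tau\,\phi_i\;\bu(x_i)\cdot\bn,\qquad i\in\calN_h .
\]
These numbers depend on the exact solution and the mesh, but not on the $T_i$.

\begin{lemma}\label{lem:signs}
The solution of \eqref{eqn:FEM} satisfies
\begin{equation}\label{eqn:signs}
h^{1/2}\sum_{i\in\calN_h}|r_i(\sigma)|\lesssim\|\bu-\bu_h\|_{H^1(\Omega)}+h^k
\lesssim h^{-1}\|\bu-\bu_h\|_{L_2(\Omega)}+h^k .
\end{equation}
If $\bW_h$ is conservative, then also
$\sum_{i\in\calN_h}|r_i(1)|\lesssim\|\bu-\bu_h\|_{H^1(\Omega)}+h^k$.
\end{lemma}

\begin{proof}
Let $Y=\|\bu-\bu_h\|_{H^1(\Omega)}+h^k$. By \eqref{eqn:scaling} and the trace
theorem,
\begin{equation}\label{eqn:nodalerr}
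h^{d-1}\sum_{i\in\calN_h}|(\bu-\bu_h)(x_i)|\lesssim\|I_h\bu-\bu_h\|_{L_2(\Gamma)}\lesssim Y .
\end{equation}
Because $\bu_h(x_i)\in T_i$, the field
\[
\bv=\sum_{i\in\calN_h}\operatorname{sign}(r_i(\sigma))\,\bu_h(x_i)\,\phi_i
\]
belongs to $\bW_h$. By \eqref{eqn:lift}, \eqref{eqn:scaling} and the stability of
\eqref{eqn:FEM},
$\|\bv\|_{H^1(\Omega)}\lesssim h^{-1/2}\|\bu_h\|_{L_2(\Gamma)}\lesssim h^{-1/2}$.
Hence $|\calR(\bv)|\lesssim h^{-1/2}Y$ by \eqref{eqn:lower}. On the other hand,
\eqref{eqn:nodalerr} gives $\calR(\bv)=\sum_i|r_i(\sigma)|+O(Y)$. This proves the
first inequality in \eqref{eqn:signs}. The second is an inverse estimate for
$I_h\bu-\bu_h$.

If $\bW_h$ is conservative, then $\bu_h(x_i)\cdot\int_{\Gamma_h}\phi_i\bnu_h=0$
for each $i\in\calN_h$. By \eqref{eqn:geom},
\[
r_i(1)=(\bu-\bu_h)(x_i)\cdot\int_{\Gamma_h}\phi_i\bnu_h+O(h^{d-1+k}),
\]
and the last claim follows from \eqref{eqn:nodalerr}.
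\end{proof}

We now describe solutions for which the numbers $r_i(\sigma)$ can be computed to
leading order. Fix $x_\star\in\Gamma$, and consider the tangent vector
$\bell={\bf H}(x_\star)\bu(x_\star)$ and the condition
\begin{equation}\label{eqn:jet}
\tau(x)=\kappa\,\big(\bell\cdot(x-x_\star)\big)^{t-1}+O(|x-x_\star|^t),\qquad x\in\Gamma .
\end{equation}

\begin{definition}
A smooth solution is \emph{of type $t$} at $x_\star$ if $\bell\ne0$ and its normal
stress $\tau=\sigma$ satisfies \eqref{eqn:jet} with some $\kappa\ne0$.
\end{definition}

In particular, every smooth solution for which $\sigma{\bf H}\bu$ does not vanish
identically on $\Gamma$ is of type $1$ at some point.

\begin{lemma}\label{lem:exist}
There is a point $x_\star\in\Gamma$ with the following property. For every $t\ge1$
and every nonzero tangent vector $\bell$ at $x_\star$, there is a smooth load whose
solution has $p=0$, satisfies ${\bf H}(x_\star)\bu(x_\star)=\bell$, and is of type
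$t$ at $x_\star$.
\end{lemma}

\begin{proof}
Take a point of $\Gamma$ farthest from the origin. There ${\bf H}$ is invertible on
the tangent space. Let $\tau=(\bell\cdot(x-x_\star))^{t-1}$. By integrating one
component in a chart and cutting off, we find a smooth tangential field $\bw$ on
$\Gamma$ with ${\bf H}(x_\star)\bw(x_\star)=\bell$ and $\Div_\Gamma\bw=-\tau/2$
near $x_\star$. For $d=3$ put
\[
\bu=\operatorname{curl}\Big(\chi\big[\varrho\,(\bw\times\bn)\circ\pi+\varrho^2\,\bm\beta\circ\pi\big]\Big),
\]
where the cutoff $\chi$ equals one near $\Gamma$ and $\bm\beta$ is tangential. Then
$\Div\bu=0$, and $\bu=\bw$ on $\Gamma$. The term containing $\bm\beta$ contributes
$2\bn\times\bm\beta$ to $2(\Def\bu)\bn$, so $\bm\beta$ can be chosen to cancel the
tangential stress. For $d=2$ the same construction applies with a scalar stream
function. Set $p=0$ and define $\bff$ by \eqref{eqn:Stokes}. Since $\Div\bu=0$, we
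obtain $\sigma=2\bn\cdot\partial_{\bn}\bu=-2\Div_\Gamma\bw=\tau$ near $x_\star$.
\end{proof}

\begin{lemma}\label{lem:expand}
Let $\tau$ be smooth and satisfy \eqref{eqn:jet}. Let $x_i$ be a boundary node with
$|x_i-x_\star|\le R$ whose reference node has vanishing moments of orders
$1,\dots,t-1$. Then, with a constant independent of $R\le1$,
\[
|r_i(\tau)-\kappa M_i|\lesssim(R+h)h^{d-1+t},\qquad
M_i:=\sum_{F\ni x_i}\int_{\tilde F}\phi_i\,\big(\bell\cdot(x-\tilde x_i)\big)^t .
\]
\end{lemma}

\begin{proof}
We have $r_i(\tau)=\sum_{F\ni x_i}\int_{\tilde F}\phi_i\,g$ with
$g=(\tau\circ\pi)\,(\bu(x_i)\cdot\nabla\varrho)\,J_F$. Consider the three factors
at $\tilde x_i$. Since $\bell$ is tangent at $x_\star$, the function $\tau\circ\pi$
satisfies \eqref{eqn:jet} in a full neighborhood of $x_\star$. So its derivatives
of order less than $t-1$ are $O(R+h)$, and its derivative of order $t-1$ is
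$(t-1)!\,\kappa\,\bell^{\otimes(t-1)}+O(R+h)$. The second factor vanishes at
$\tilde x_i$ and has gradient ${\bf H}(\tilde x_i)\bu(x_i)=\bell+O(R+h)$. The third
is $1+O(h^2)$ and has bounded derivatives. By the Leibniz rule, for $y$ parallel to
$\tilde F$,
\[
g(\tilde x_i)=0,\qquad
\frac1{t!}D^tg(\tilde x_i)[y,\dots,y]=\kappa(\bell\cdot y)^t+O(R+h)|y|^t .
\]
The Taylor terms of $g$ of orders $1,\dots,t-1$ integrate to zero against $\phi_i$
by assumption. The remainder after order $t$ is $O(h^{t+1})$.
\end{proof}

\begin{theorem}\label{thm:barrier}
Suppose that $s\le k-1$, which is the case unless $d=2$ and the nodes are the
Gauss--Lobatto nodes. Let $(\bu,p)$ be of type $s$ at some point, and let an
admissible mesh family be given. If $d=2$, keep this family. If $d=3$ and
$\varepsilon>0$ is small, it can be changed into another admissible family by
moving boundary vertices along $\Gamma$ by at most $2\varepsilon h$, in such a way
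that the following holds.

There are $c,h_0>0$ such that for all $h\le h_0$ and every nodal space $\bW_h$,
\[
\|\bu-\bu_h\|_{H^1(\Omega)}\ge c\,h^{s+1/2},\qquad
\|\bu-\bu_h\|_{L_2(\Omega)}\ge c\,h^{s+3/2}.
\]
If $s=1$ and the nodal space is conservative, then
$\|\bu-\bu_h\|_{H^1(\Omega)}\ge c\,h$.
\end{theorem}

\begin{proof}
We proceed in three steps.

\emph{Step 1: reduction.} We claim that there is $c_0>0$ with the following
property. For each small $R>0$ the meshes can be chosen so that, for small $h$,
\begin{equation}\label{eqn:Mlower}
|M_i|\ge c_0h^{d-1+s}\quad\text{for at least $c_Rh^{1-d}$ nodes with }|x_i-x_\star|\le R .
\end{equation}
Here $c_R>0$, and $M_i$ is formed with $t=s$. Assume the claim. By
Lemma \ref{lem:quad}(i), Lemma \ref{lem:expand} applies to all of these nodes. Fix
$R$ so small that its remainder is at most $\frac12|\kappa|c_0h^{d-1+s}$ for small
$h$. Then $\sum_i|r_i(\sigma)|\gtrsim h^s$. Since $s+\frac12<k$, both lower bounds
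follow from \eqref{eqn:signs}. If $s=1$, the function $\tau=1$ also satisfies
\eqref{eqn:jet}, with $\kappa=1$. Taking $R$ small enough for both functions, we
get $\sum_i|r_i(1)|\gtrsim h$, and Lemma \ref{lem:signs} gives the last assertion.

To prove \eqref{eqn:Mlower}, use Lemma \ref{lem:quad}(i) to fix a non-vertex
reference node $\hat x$ whose moment $\mu$ of order $s$ is nonzero.

\emph{Step 2: $d=2$.} The image of $\hat x$ in a face $[a,b]$ belongs to no other
face, so $M_i=|b-a|\,\mu(1)\,(\bell\cdot(b-a))^s$. Near $x_\star$ the faces are
almost parallel to $\bell$, and \eqref{eqn:Mlower} follows.

\emph{Step 3: $d=3$.} By symmetry we may assume that $\hat x$ lies in the interior
of $\hat F$ or on the edge from $(0,0)$ to $(1,0)$. Select at least $c_Rh^{-2}$
faces within distance $R/2$ of $x_\star$, such that no tetrahedron meets two of
them. These faces are almost parallel to $\bell$. By shape-regularity we can label
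the vertices $a,b,c$ of each so that $|\bell\cdot(b-a)|\gtrsim h$. Let $\tilde x_i$
be the image of $\hat x$ under the affine map taking $(0,0),(1,0),(0,1)$ to
$a,b,c$. The selected face $\tilde F$ contributes
\[
2|\tilde F|\,\mu\big(\bell\cdot(b-a),\,\bell\cdot(c-a)\big)
\]
to $M_i$. The only other possible contribution comes from the second face at the
edge $[a,b]$. That face contains neither $c$ nor a vertex of another selected face.

Replace $c$ by $\pi(c+hy)=c+hy+O(h^2)$, where $y$ is parallel to $\tilde F$ and
$|y|\le\varepsilon$. At most one vertex of each tetrahedron moves, so the meshes
stay uniformly shape-regular for small $\varepsilon$. The projection $\pi$ still
preserves orientation on each face and has degree one, so the new family is
admissible. The contribution of the moved face becomes $h^{2+s}(P(y)+O(h))$, where
\[
P(y)=\alpha(y)\,\mu(\xi_1,\xi_2+\bell\cdot y),\qquad
\xi_1=\bell\cdot(b-a)/h,\quad\xi_2=\bell\cdot(c-a)/h,
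\]
and $h^2\alpha(y)$ is twice the area of the triangle $a,b,c+hy$.

The function $\alpha$ is affine and not constant. Since $\xi_1\ne0$ and $\mu$ is a
nonzero homogeneous polynomial, the second factor is a nonzero polynomial in $y$.
Hence $P$ is not constant. Identify the plane of $\tilde F$ isometrically with
$\bbR^2$. Then $P$ depends continuously on $(b-a)/h$, $(c-a)/h$ and the projection
of $\bell$. These data range over a compact set, independent of $h$ and of small
$R$, on which $\xi_1\ne0$. So the oscillation of $P$ over $|y|\le\varepsilon$ is at
least $4c_0$, for some $c_0>0$ independent of $R$ and $h$. The contribution of the
second face does not depend on $y$. We can therefore choose $y$ so that
$|M_i|\ge(2c_0-O(h))h^{2+s}$. Doing this for each selected face proves
\eqref{eqn:Mlower}.
\end{proof}

By Lemma \ref{lem:exist}, Theorem \ref{thm:barrier} applies on every smooth domain,
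and even to solutions with zero pressure. Together with Theorem \ref{thm:nodal} and
Lemma \ref{lem:quad} it gives the table in the introduction.
Proposition \ref{prop:P2} shows that the perturbation cannot be omitted for
$d=3$, $k=2$. For higher degrees no mesh is favorable enough to give order $k$.

\begin{theorem}\label{thm:everymesh}
Let $d=3$ and $k\ge3$. There are at most $k$ smooth solutions $\bu^j$, depending
only on $\Omega$ and the reference nodes, with the following property. For every
admissible mesh family there are $c,h_0>0$ such that, for $h\le h_0$ and any nodal
spaces,
\[
\max_j\|\bu^j-\bu_h^j\|_{H^1(\Omega)}\ge c\,h^{k-1/2}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:quad}(iii) some interior reference node has a first nonzero
moment $\mu$ of order $t\le k-1$. At the point $x_\star$ of Lemma \ref{lem:exist}
choose pairwise linearly independent tangent vectors $\bell_0,\dots,\bell_t$, and
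let $\bu^0,\dots,\bu^t$ be corresponding solutions of type $t$, with normal
stresses $\sigma^j$. Let $x_i$ be the image of the reference node in a face near
$x_\star$ with edge matrix $A=(b-a,\,c-a)$. Since $x_i$ lies in no other face, the
quantity of Lemma \ref{lem:expand} for $\bu^j$ is
$M_i^j=2|\tilde F|\,\mu(A^\intercal\bell_j)$.

The polynomial $\mu$ vanishes on at most $t$ lines through the origin. Thus
$\max_j|\mu(B\bell_j)|>0$ for every isomorphism $B$ from the tangent plane at
$x_\star$ to $\bbR^2$. For faces near $x_\star$, the maps $h^{-1}A^\intercal$ lie in
a compact set of such isomorphisms. Hence $\max_j|M_i^j|\gtrsim h^{2+t}$ on each of
these faces. As in Step 1 above, Lemma \ref{lem:expand} with a small fixed $R$
gives $\sum_j\sum_i|r_i^j(\sigma^j)|\gtrsim h^t\ge h^{k-1}$. The result follows
from \eqref{eqn:signs}.
\end{proof}

\section{Implementation notes}\label{sec-impl}

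The problems \eqref{eqn:local} have size $\dim\pol_{k-2}(\bbR^{d-1})$ and involve
only the boundary nodes and the vectors $\bn_i$. They can be solved in advance.
Each normal nodal value is then a fixed linear combination of a bounded number of
nearby tangential values, much like the value at a hanging node. Eliminating these
values leaves a sparse symmetric system with the same unknowns as the nodal method.

For $k=2$ there is no condition \eqref{eqn:local1}, and the vertices keep the
constraint \eqref{eqn:nodalIntro}. At the middle node of an edge $e$, with normal
$\bn_e$ and basis function $\phi_e$, the normal component is changed from zero to
\[
-\theta\sum_{F\subset\omega_e}\Lambda_F(\bv)\Big/\int_{\omega_{e,h}}\phi_e\,\bn_e\cdot\bnu_h .
\]

Exact normals are not required. Near a boundary node $x_i$, write $\Gamma$ as a
graph over the plane of an adjacent flat face. Fit a polynomial of degree $k+1$ by
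least squares to the nodes of this graph that lie over the ball of radius $Lh$
around the projection of $x_i$. The projected nodes are $O(h)$-dense in the ball.
If $L$ is a sufficiently large constant, Markov's inequality therefore bounds the
maximum of a polynomial of degree $k+1$ on the ball by twice its maximum over these
nodes. The number of nodes is bounded, so the fit differs from the Taylor
polynomial of the graph by $O(h^{k+2})$, and its gradient differs by $O(h^{k+1})$.
The outward normal of the fitted surface thus satisfies \eqref{eqn:normals}, and
$\bV_h^*$ can be built from the isoparametric mesh alone.

\appendix
\section{Proof of Lemma \ref{lem:flux}}

\begin{proof}
The functions $\varrho_e$, $\bv$ and $\bbn$ are single-valued on an edge, and the
tangents $\bt_F$ of its two faces are opposite. The edge terms in
\eqref{eqn:Lambda} therefore cancel in the sum over all faces. This is the first
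claim.

On $\Gamma_h$ we have
$\nabla_{\Gamma_h}\varrho=\nabla\varrho-(\nabla\varrho\cdot\bnu_h)\bnu_h$. By
\eqref{eqn:geom},
$1-\nabla\varrho\cdot\bnu_h=\frac12|\nabla\varrho-\bnu_h|^2=O(h^{2k})$ and
$\nabla\varrho-\bbn=O(h^{k+1})$. Thus
\[
\bbn-\bnu_h=\nabla_{\Gamma_h}\varrho+O(h^{k+1}).
\]
The curvature of $F_h$ is uniformly bounded, and $|\varrho|\lesssim h^{k+1}$ there.
Integration by parts gives
\begin{equation}\label{eqn:parts}
\int_{F_h}\bv\cdot\bbn=\int_{F_h}\bv\cdot\bnu_h
+\int_{\partial F_h}\varrho\,\bv\cdot\bm\gamma_F+O(h^{k+1})\|\bv\|_{W^1_1(F)},
\end{equation}
where $\bm\gamma_F$ is the outward conormal. If $d=2$, then $\partial F_h$ consists
of two points of $\Gamma$, where $\varrho=0$, and the proof is complete.

If $d=3$, then $\bm\gamma_F=\bt_F\times\bnu_h$. Since $\varrho$ vanishes at the
vertices, on an edge $e_h$ we have
\[
\varrho(x)-\varrho_e(x)=\int_a^x(\nabla\varrho-\bbn)\cdot dX=O(h^{k+2}).
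\]
Consequently $|\varrho\,\bnu_h-\varrho_e\bbn|\lesssim h^{k+2}$. The boundary term in
\eqref{eqn:parts} then differs from the sum in \eqref{eqn:Lambda} by at most
$Ch^{k+2}\|\bv\|_{L_1(\partial F_h)}\lesssim h^{k+1}\|\bv\|_{L_1(F)}$, where the
last step is an inverse trace inequality.
\end{proof}

\end{document}
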